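# Quantum confinement on hypersurfaces in contact sub-Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth hypersurface of a contact sub-Riemannian manifold of dimension $2n+1$ carries an intrinsic Laplacian, which is singular on the characteristic set. For $n=1$, Adami, Boscain, Prandi and Tessarolo decided its essential self-adjointness on single leaves ending at non-degenerate characteristic points. We extend their classification to all characteristic points. We then give a necessary and sufficient condition for essential self-adjointness on the whole of a complete hypersurface, in every dimension and with no assumption on the characteristic set. For $n=1$ this set must have zero length, and its curvature invariant must not exceed $-7/9$. For $n=2$ it must have zero Riesz $1$-capacity. For $n\ge3$ the operator is always essentially self-adjoint.

## 1 Introduction

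Let $(M,D,g)$ be a contact sub-Riemannian manifold of dimension $2n+1$, and let $S\subset M$ be a smooth embedded hypersurface without boundary. Its *characteristic set* is the closed set $C=\{p\in S: T_pS=D_p\}$. On $S^\circ=S\setminus C$, the intersection $W=D\cap TS$ is a distribution of rank $2n-1$. We write $\nabla$ for the gradient along $W$ with respect to $g$.

Contracting the Popp volume $\mathcal P$ with the horizontal unit normal $N$ gives a measure $\mu=|\iota_N\mathcal P|$ on $S^\circ$. Any other smooth positive density can replace $\mathcal P$ in what follows. The intrinsic Laplacian of $S$ is
$$
\Delta=\operatorname{div}_\mu\nabla,\qquad \operatorname{Dom}(\Delta)=\mathcal C_0^\infty(S^\circ)\subset L^2(S^\circ,\mu).
$$
It was obtained as a limit of Laplace–Beltrami operators in [6] for $n=1$, and in [7] for all $n$.

We ask when $\Delta$ is essentially self-adjoint. In that case the Schrödinger equation $i\partial_t\psi=-\Delta\psi$ needs no boundary condition on $C$, and the particle is confined to $S^\circ$. To exclude boundary conditions at infinity, which are unrelated to $C$, we use a completeness assumption.

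> **(H)** There is a smooth proper function $\delta:S\to[0,\infty)$ with $|\nabla\delta|\le1$ on $S^\circ$.

This holds if $S$ is compact. It also holds if $S$ is closed in $M$ and $g$ is the restriction of a complete Riemannian metric, as in the Heisenberg groups.

For $n=1$ the distribution $W$ integrates to the *characteristic foliation*, and $\Delta$ acts on each leaf $\ell$ as a Sturm–Liouville operator $\Delta_\ell$. The main theorem of Adami, Boscain, Prandi and Tessarolo [1] decides whether $\Delta_\ell$ is essentially self-adjoint at an endpoint $p\in C$, in terms of the invariant $\widehat K_p$ of [5]. It requires $p$ to be non-degenerate, that is, $\widehat K_p\ne-1$. Here we remove this hypothesis, pass from single leaves to the whole surface, and treat all dimensions.

**Remark 1.** Capacity criteria for essential self-adjointness after the removal of a closed set go back to the Euclidean theory of removable singularities [3]. For recent versions see [13, 14], and for a point removed from a three-dimensional sub-Riemannian manifold see [2]. The general criterion of [14] starts from an operator that is essentially self-adjoint on an algebra of functions with bounded Laplacian. No such algebra is available here in advance, since $\Delta f$ is in general unbounded near $C$ for smooth $f$. For $n\ge2$, stochastic completeness was proved in [7] for three families of model hypersurfaces. We know of no earlier criterion for the essential self-adjointness of $\Delta$ in these dimensions.

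### 1.1 Example: graphs in the Heisenberg groups

Let $\mathbb H^n=\mathbb R^n_x\times\mathbb R^n_y\times\mathbb R_z$, with contact form $dz-\frac12\sum_i(x_i\,dy_i-y_i\,dx_i)$ and the standard metric. Given a closed set $E\subset\mathbb R^n$, choose a smooth function $f$ that vanishes exactly on $E$, and does so to infinite order. Set
$$
S_E=\{z=\tfrac12\,x\cdot y+y_1f(x)\}.
$$
The contact form restricts to $\sum_i y_i\,dx_i+y_1\,df+f\,dy_1$ on $S_E$. Hence $C=\{x\in E,\ y=0\}$.

For $E=\mathbb R^n$, the measure $\mu$ is a multiple of $|y|\,dx\,dy$. On functions of $r=|y|$ one then has $\Delta=\partial_r^2+\frac nr\partial_r$, the radial Laplacian of $\mathbb R^{n+1}$. This suggests a change of behaviour at $n=3$. The following special case of Theorem 4 confirms it.

**Proposition 2.** *The operator $\Delta$ on $S_E$ behaves as follows.*

- *For $n=1$, it is essentially self-adjoint if and only if $E$ has Lebesgue measure zero.*
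- *For $n=2$, it is essentially self-adjoint if $E$ has locally finite length, and it is not if $E$ has Hausdorff dimension greater than one.*
- *For $n\ge3$, it is essentially self-adjoint for every $E$.*

*On $\{z=axy\}\subset\mathbb H^1$, with $a\ge0$, the operator $\Delta$ is essentially self-adjoint if and only if $a\ge1/6$ and $a\ne1/2$.*

For the last assertion, note that $\widehat K_0=-\frac34-a^2$, and that $C$ is a line when $a=1/2$. Every $S_E$ has contact of infinite order with $S_{\mathbb R^n}$ at each of its characteristic points. So for $n\le2$ the jets of $S$ at characteristic points cannot decide the question.

### 1.2 The general case

Let first $n=1$. Near $p\in C$, the foliation is directed by a vector field $X$ whose linearization $L_p$ has trace one (see Section 2.2). By [5, Proposition 1.2], one has $\widehat K_p=-1+\det L_p$. The eigenvalues of $L_p$ are therefore
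$$
\lambda_\pm=\tfrac12\pm\sqrt{-\tfrac34-\widehat K_p}.
$$
Following [1], we call $\Delta_\ell$ *essentially self-adjoint at an end* of $\ell$ if that end is in Weyl's limit point case.

**Theorem 3.** *Let $n=1$, and let $p$ be any characteristic point, possibly degenerate and possibly not isolated.*

- *If $\widehat K_p\notin[-3,-7/9]$, then $\Delta_\ell$ is not essentially self-adjoint at any end converging to $p$.*
- *If $\widehat K_p\in[-3,-7/9]$, then $\Delta_\ell$ is essentially self-adjoint at all ends converging to $p$, with exactly two exceptions. These are the ends tangent to the $\lambda_+$-eigenspace.*

For $\widehat K_p\neq-1$ this is the theorem of [1]. The case $\widehat K_p=-1$ is new, and it includes all non-isolated points.

For the global result, let $d$ be any Riemannian distance on $S$, and let $\mathcal H^k$ be the corresponding Hausdorff measure. A closed set has *zero $k$-capacity* if
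$$
I_k(m)=\iint d(a,b)^{-k}\,dm(a)\,dm(b)
$$
is infinite for every probability measure $m$ with compact support in that set. This property is local and does not depend on $d$. It holds if the set has locally finite $\mathcal H^k$ measure, and it fails if the set has Hausdorff dimension greater than $k$ [17, Chapter 8].

**Theorem 4.** *Assume (H).*

1. *If $n=1$, then $\Delta$ is essentially self-adjoint if and only if $\mathcal H^1(C)=0$ and $\widehat K_p\le-7/9$ for all $p\in C$.*
2. *If $n=2$, then $\Delta$ is essentially self-adjoint if and only if $C$ has zero $1$-capacity.*
3. *If $n\ge3$, then $\Delta$ is essentially self-adjoint.*

*Whenever $\Delta$ is not essentially self-adjoint, its deficiency indices are infinite.*

In particular, isolated characteristic points can obstruct confinement only when $n=1$.

### 1.3 Further remarks

**The operator on the foliation.** In [1] a global operator is defined as a direct integral over the leaves, and the existence of an intrinsic measure on the set of leaves is left open. Working in $L^2(S^\circ,\mu)$ requires no such measure and allows recurrent leaves. This space does not see countably many leaves, which is why saddles impose no condition in Theorem 4.

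**The drift.** The proof in [1] writes $\Delta_\ell=\partial_s^2+b\,\partial_s$ and uses an expansion $b=\frac1{\lambda s}+O(1)$ taken from [6]. There is no such expansion when $\lambda=0$. It can also fail at a focus: on $\{z=x^2+2y^2\}\subset\mathbb H^1$, the product $s\,b(s)$ is a non-constant periodic function of $\log s$. We therefore prove all cases of Theorem 3 directly, using the time of the characteristic flow in place of arc length.

### 1.4 Structure of the paper

Section 2 describes $\mu$, $\Delta$ and the foliation near $C$. Theorem 3 is proved in Section 3. Theorem 4 is proved in Section 4 for $n=1$, and in Section 5 for $n\geq2$. Appendix A establishes the Hardy and Sobolev inequalities used in Section 5.

## 2 The geometric structure

We write $\|\cdot\|$ for the norm of $L^2(\mu)$, and $c$ for positive constants that may change from line to line. The symbol $\asymp$ denotes two-sided bounds with such constants. In a chart, $\partial f$ and $\partial^2f$ are the Euclidean gradient and Hessian, and $B_r$ is the ball of radius $r$ about the origin.

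The operator $-\Delta$ is real and non-negative, so we work with real functions. Both deficiency indices equal $\dim\ker(\Delta^*-1)$, and their sum is the dimension of $\operatorname{Dom}(\Delta^*)/\operatorname{Dom}(\overline\Delta)$ [19, Section X.1].

### 2.1 Adapted charts

Extend $g$ to a Riemannian metric $G$ on $M$. Let $\omega$ be a local contact form with $|\omega|_G=1$, let $\alpha$ be its restriction to $TS$, and put
$$
\rho=|\alpha|_G .
$$
The function $\rho$ is globally defined and locally Lipschitz, and $\rho^2$ is smooth. Moreover $C=\{\rho=0\}$ and $W=\ker\alpha$. The Riemannian unit normal of $S$ projects onto $D$ as $\pm\rho N$. Hence $\mu$ is $\rho$ times a smooth positive density on $S$.

**Lemma 5.** *Every $p\in C$ is the centre of a chart $q=(x,y)\in\mathbb R^n\times\mathbb R^n$, defined near $\overline B_3$, on which $d\alpha$ is non-degenerate and $|y|\le c\rho$. On $B_3\setminus C$ one has*
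$$
d\mu\asymp\rho\,dq,\qquad |\nabla f|\le c|\partial f|,\qquad |\Delta f|\le c\big(|\partial^2f|+\rho^{-1}|\partial f|\big). \tag{1}
$$
*If $n\ge2$, then every $f\in\mathcal C_0^\infty(B_3)$ satisfies*
$$
\int f^2\rho^{-1}\,dq\le c\int|\partial f|^2\rho\,dq, \tag{2}
$$
$$
\|f\|^2+\|\nabla f\|^2+\|\Delta f\|^2\le c\int|\partial^2f|^2\rho\,dq. \tag{3}
$$

We call such a chart *adapted*. The lemma contains the known fact that $C$ lies locally in an $n$-dimensional submanifold (compare [4, 5]).

*Proof.* The form $d\alpha_p=d\omega|_{D_p}$ is non-degenerate. In any coordinates its matrix is $J^\top-J$, where $J=(\partial_j\alpha_i(p))$. Thus $J$ has rank at least $n$. Take as $y$ a set of $n$ components of $\alpha$ with independent differentials at $p$, complete them to a chart, and rescale.

The gradient $\nabla f$ is the Riemannian gradient of $f$ on $S$, minus $\rho^{-2}G(df,\alpha)\alpha^\sharp$. Its coefficients are bounded and their derivatives are $O(1/\rho)$. Since $|\partial\rho|\le c$, this gives (1).

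For $n\ge2$, integrate $f^2$ against $\operatorname{div}(y/|y|)=(n-1)/|y|$ and apply the Cauchy–Schwarz inequality. This gives
$$
\int f^2|y|^{-1}dq\le\frac4{(n-1)^2}\int|\partial f|^2|y|\,dq,
$$
and (2) follows from $|y|\le c\rho$. Finally, (3) follows from (1), the boundedness of $\rho$, and (2) applied to $f$ and to its first derivatives. ∎

### 2.2 The foliation near characteristic points

Let $n=1$. Near $C$ the form $d\alpha$ is an area form, and we define the characteristic vector field $X$ by $\iota_Xd\alpha=\alpha$. Then
$$
\alpha(X)=0,\qquad \mathcal L_X\alpha=\alpha,\qquad \mathcal L_Xd\alpha=d\alpha,\qquad \mu=\vartheta\,|X|\,|d\alpha|, \tag{4}
$$
where $\vartheta$ is smooth and positive, also on $C$. In particular $\operatorname{tr}L_p=1$ for all $p\in C$. We use two classical normal forms.

**Theorem 6.** *Let $p$ be a zero of a smooth planar vector field $X$.*

1. *(Hartman [12].) If no eigenvalue at $p$ has zero real part, then $X$ is linear in a $\mathcal C^1$ chart centred at $p$.*
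2. *(Takens [21].) If the eigenvalues are $0$ and $1$, then in a $\mathcal C^3$ chart centred at $p$,*
$$
X=f_0(x)\,\partial_x+f_1(x)\,y\,\partial_y,\qquad f_0(0)=f_0'(0)=0,\quad f_1(0)=1. \tag{5}
$$

The non-resonance condition of [21] holds automatically, because only one eigenvalue is hyperbolic. The zero need not be isolated.

An end of a leaf converging to $p$ is an orbit $\gamma(t)$ of $X$, with $t\to+\infty$ or $t\to-\infty$. We define its *exponent* as
$$
\lambda=\lim\frac1t\log|X(\gamma(t))| .
$$

**Lemma 7.** *The exponent exists. If $\widehat K_p\ge-3/4$, it equals $1/2$. If $\widehat K_p<-3/4$, exactly two ends are tangent to the $\lambda_+$-eigenspace. These have exponent $\lambda_+$, and all other ends have exponent $\lambda_-$. If moreover $\widehat K_p\ne-1$, then $|X(\gamma(t))|\asymp e^{\lambda t}$.*

*Proof.* If $\widehat K_p\ne-1$, Hartman's theorem gives $|X(\gamma(t))|\asymp|e^{tL_p}v|$ for some $v\neq0$. All the claims can then be read from the Jordan form of $L_p$.

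If $\widehat K_p=-1$, use (5). The two ends contained in $\{x=0\}$ have exponent $1$. On any other end, $x(t)$ tends to $0$ and is not constant. Hence $f_0(x(t))\ne0$ and
$$
\frac d{dt}\log|f_0(x(t))|=f_0'(x(t))\longrightarrow0 .
$$
Since $|X|$ is bounded and $|f_0(x)|\le c|X|$, the exponent is $0$. Moreover $|x(t)|\ge|f_0(x(t))|=e^{o(t)}$ for large $|t|$, while $y(t)$ vanishes or decays exponentially. So this end is tangent to the $x$-axis. ∎

## 3 The Laplacian on leaves

In this section and the next, $n=1$.

### 3.1 Local expression of $\Delta_\ell$

Let $\widehat X$ be a unit vector field spanning $W$, and let $s$ be arc length along one of its orbits. Then
$$
\Delta_\ell=w^{-1}\partial_s\,w\,\partial_s,\qquad \partial_s\log w=\operatorname{div}_\mu\widehat X,
$$
and this operator acts in $L^2(w\,ds)$. Near $C$ we take $\widehat X=X/|X|$. By (4), we have $\operatorname{div}_\mu\widehat X=(1+X\log\vartheta)/|X|$. In the time $t$ of $X$, and up to a constant factor in $w$, we obtain
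$$
ds=|X|\,dt,\qquad w=\vartheta\,e^t\asymp e^t. \tag{6}
$$
The solutions of $\Delta_\ell v=0$ are spanned by $1$ and
$$
h(t)=\int_0^t\frac{|X|}{w}\,d\tau,\qquad w\,\partial_sh=1. \tag{7}
$$
An end is limit circle if both functions are in $L^2(w\,ds)$ near it, and limit point otherwise. By Weyl's theorem, the equation $\Delta_\ell v=v$ gives the same alternative [22].

### 3.2 Essential self-adjointness of $\Delta_\ell$

*Proof of Theorem 3.* We show that an end is limit point if and only if $\lambda\in[-1,1/3]$.

Suppose that $\gamma(t)\to p$ as $t\to+\infty$, so that $\lambda\le0$. Then $h$ is bounded. The end is therefore limit circle if and only if $\int^{\infty}e^t|X|\,dt<\infty$. The integral converges if $\lambda<-1$. If $\lambda\ge-1$, then $|X|\ge c^{-1}e^{-t}$ and it diverges. In the case $\lambda=-1$, this bound comes from the last statement of Lemma 7.

Suppose that $\gamma(t)\to p$ as $t\to-\infty$, so that $\lambda\ge0$. Constants are now square integrable. If $\lambda>1/3$, then $|X|\le ce^{\lambda't}$ for some $\lambda'\in(1/3,1)$. Hence, for $t\le0$,
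$$
|h|\le ce^{(\lambda'-1)t},\qquad h^2w|X|\le ce^{(3\lambda'-1)t}, \tag{8}
$$
and the end is limit circle. If $\lambda\le1/3$, then $|X|\ge c^{-1}e^{t/3}$, again by Lemma 7 in the case of equality. For $t\le-1$ this gives $|h|\ge c^{-1}e^{-2t/3}$ and $h^2w|X|\ge c^{-1}$. The end is then limit point.

Finally, $\operatorname{Re}\lambda_+\ge1/2$ always, and $\lambda_-\in[-1,1/3]$ exactly when $\widehat K_p\in[-3,-7/9]$. Lemma 7 concludes the proof. ∎

To pass from leaves to the surface, we need a uniqueness statement that allows some growth at infinite ends.

**Lemma 8.** *Let $w>0$ be smooth on an open interval $I$, and assume that every finite endpoint of $I$ is limit point. If $(wv')'=wv$ and $\int_Iv^2w\,e^{-|s|}ds<\infty$, then $v=0$.*

*Proof.* Suppose that $v\not\equiv0$, and set $Y=wvv'$. Then $Y'=w(v'^2+v^2)>0$. After reversing $s$ if necessary, we may assume that $Y>0$ on some $[s_0,s_1)$, where $s_1=\sup I$. On this interval $Y'\ge2Y$ and $Y'\ge Y^2/(wv^2)$. The second inequality gives
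$$
\int_T^{s_1}\frac{ds}{wv^2}\le\frac1{Y(T)},\qquad s_0\le T<s_1. \tag{9}
$$
If $s_1<\infty$, then $v$ and the independent solution $v\int_{s_0}^s(wv^2)^{-1}$ are both square integrable at $s_1$. This contradicts the limit point assumption.

If $s_1=\infty$, then (9) and the Cauchy–Schwarz inequality give
$$
\int_T^{T+1}wv^2\,ds\ge Y(T)\ge Y(s_0)\,e^{2(T-s_0)} .
$$
This contradicts the integrability assumption. ∎

## 4 The Laplacian on the whole surface

The two propositions of this section prove Theorem 4 for $n=1$.

We start with an observation on degenerate points. Take a chart (5) on a square $U=(-\varepsilon,\varepsilon)^2$, so small that $|f_0'|<1/3$ and $f_1>1/2$. Put $Z=\{f_0=0\}$. Then $C\cap U=Z\times\{0\}$, and the eigenvalues at $(x,0)\in C$ are $f_0'(x)$ and $f_1(x)$. By Theorem 3, the limit circle ends converging to points of $C\cap U$ are exactly the vertical segments in
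$$
Z\times\{0<|y|<\varepsilon\}. \tag{10}
$$
This set is $\mu$-null if and only if $\mathcal H^1(C\cap U)=0$.

**Proposition 9.** *Assume (H). If $\mathcal H^1(C)=0$ and $\widehat K_p\le-7/9$ for all $p\in C$, then $\Delta$ is essentially self-adjoint.*

*Proof.* Let $u\in L^2(\mu)$ solve $\Delta u=u$ on $S^\circ$ in the sense of distributions. After lifting to a double cover of $S^\circ$ if necessary, we may assume that $\widehat X$ is globally defined. Let $\phi_s(q)$, $s\in I_q$, be its maximal flow. Then $\phi_s^*\mu=w_q(s)\,\mu$, where $w_q$ is the weight of Section 3.1 normalized by $w_q(0)=1$.

We shall use the following fact twice. If $\mathcal N$ is a null set, then the orbits containing an open arc inside $\mathcal N$ form a null set, since they lie in $\bigcup_{s\in\mathbb Q}\phi_s(\mathcal N)$. We now check the hypotheses of Lemma 8 for $v_q(s)=u(\phi_s(q))$ and almost every $q$.

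*Endpoints.* By (H), a half-orbit of finite length stays in a compact subset of $S$. It therefore converges, and by maximality its limit is in $C$. Non-degenerate characteristic points are isolated, hence countable. Each of them is a saddle or has $\widehat K_p\in(-1,-7/9]$, so it receives at most four limit circle ends. The degenerate points are covered by countably many squares $U$ as above, and each set (10) is null. Thus, for almost every $q$, all finite endpoints of $I_q$ are limit point.

*The equation.* In a flow box we have $\widehat X=\partial_s$ and $\mu=w(s,z)\,ds\,dz$. Test the equation against products $\xi(s)\eta(z)$, with $\xi$ in a countable $\mathcal C^2$-dense family of test functions. For almost every $z$, the function $u(\cdot,z)$ is then a weak solution of $(wv')'=wv$, and so agrees almost everywhere with a smooth one. Countably many flow boxes cover $S^\circ$. Hence $v_q$ solves this equation on $I_q$ for almost every $q$.

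*Integrability.* By Tonelli's theorem and a change of variables,
$$
\int d\mu(q)\int_{I_q}v_q(s)^2\,w_q(s)\,e^{-|s|}\,ds\le\|u\|^2\int_{\mathbb R}e^{-|s|}\,ds<\infty .
$$
So the inner integral is finite for almost every $q$.

Lemma 8 gives $v_q=0$ for almost every $q$. Hence $u=0$. ∎

**Proposition 10.** *If $\mathcal H^1(C)>0$, or if $\widehat K_p>-7/9$ for some $p\in C$, then $\Delta$ has infinite deficiency indices.*

*Proof.* We first find a curve $\Gamma$ transverse to $X$, a compact set $E\subset\Gamma$ of positive length, and $\lambda'\in(1/3,1)$, with the following properties. The map $\Phi(t,z)=e^{tX}(z)$ is injective on $(-\infty,0]\times E$, its image lies in a small neighbourhood of a characteristic point, and
$$
|X(\Phi(t,z))|\le ce^{\lambda't}\qquad (t\le0,\ z\in E). \tag{11}
$$

If $\widehat K_p>-7/9$, choose $\lambda'\in(1/3,\operatorname{Re}\lambda_-)$. In suitable coordinates centred at $p$ we have $X(q)\cdot q\ge\lambda'|q|^2$ for small $q$. We take for $E=\Gamma$ a small circle.

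If $\mathcal H^1(C)>0$, then $Z$ has positive measure in one of the squares $U$. We take $\Gamma=\{y=\varepsilon/2\}$, $\lambda'=1/2$, and $E\subset Z\times\{\varepsilon/2\}$.

Let $\nu$ be the measure $|\alpha|$ on $\Gamma$. By (4), we have $\Phi^*\alpha=e^t\alpha|_\Gamma$. Therefore $\Phi^*\mu=w\,ds\,d\nu$, with $w$ and $ds$ as in (6). Let $\theta(t)$ be smooth, equal to $1$ for $t\le-2$ and to $0$ for $t\ge-1$. For $\eta\in L^\infty(E,\nu)$, define
$$
u_\eta=\eta(z)\,\theta(t),\qquad v_\eta=\eta(z)\,\theta(t)\,h(t,z)
$$
on the image of $\Phi$, with $h$ as in (7). Extend both functions by zero.

By (11), the bounds (8) hold uniformly in $z$, so $u_\eta,v_\eta\in L^2(\mu)$. Their leafwise Laplacians are bounded and supported in $-2\le t\le-1$. On each half-orbit, a test function on $S^\circ$ vanishes for $t$ near $-\infty$. Integration by parts along the leaves thus shows that $u_\eta,v_\eta\in\operatorname{Dom}(\Delta^*)$, and that
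$$
\langle\Delta^*u_\eta,v_\eta\rangle-\langle u_\eta,\Delta^*v_\eta\rangle
=\int_E\Big[w\,(v_\eta\,\partial_su_\eta-u_\eta\,\partial_sv_\eta)\Big]_{t=-2}^{t=-1}d\nu=\int_E\eta^2\,d\nu .
$$
The left-hand side vanishes if $u_\eta\in\operatorname{Dom}(\overline\Delta)$. So $\eta\mapsto u_\eta$ embeds the infinite-dimensional space $L^\infty(E,\nu)$ in $\operatorname{Dom}(\Delta^*)/\operatorname{Dom}(\overline\Delta)$. ∎

## 5 The Laplacian in higher dimension

From now on $n\ge2$ and $k=2n-3$. We prove that $\Delta$ is essentially self-adjoint if and only if $C$ has zero $k$-capacity. Two facts about Riesz potentials in $\mathbb R^{2n}$ are needed [16, Chapters I and II].

The first is the composition formula
$$
\int_{\mathbb R^{2n}}|q-a|^{\frac32-2n}\,|q-b|^{\frac32-2n}\,dq=c_n\,|a-b|^{-k}. \tag{12}
$$

The second concerns a compact set $K$ of zero $k$-capacity. For every $\varepsilon>0$ there is a finite positive measure $m$, supported arbitrarily close to $K$, such that
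$$
I_k(m)<\varepsilon,\qquad \int|q-a|^{-k}\,dm(a)\ge1\quad\text{for all }q\in K. \tag{13}
$$
One takes the equilibrium measure of a small closed neighbourhood of $K$. Its potential is at least $1$ almost everywhere on that neighbourhood. It is superharmonic because $k\le2n-2$, so the bound holds at every interior point.

### 5.1 Characteristic sets of zero capacity

We construct cut-off functions by truncating potentials, following the method of Maz'ya and Hedberg (see [3, Section 3.3]). Here the kernel is regularized at the scale $\rho$.

**Lemma 11.** *Let $C$ have zero $k$-capacity, and let $K\subset S$ be compact. There are $\chi_j\in\mathcal C_0^\infty(S)$, with $0\le\chi_j\le1$ and $\chi_j=1$ near $K\cap C$, such that $\|\chi_j\|+\|\nabla\chi_j\|+\|\Delta\chi_j\|\to0$.*

*Proof.* By a finite partition of unity near $K\cap C$ and by (3), it suffices to prove the following. Given an adapted chart, a function $0\le\phi\in\mathcal C_0^\infty(B_1)$ and $\varepsilon>0$, there is a smooth $\chi$ such that
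$$
0\le\chi\le\phi,\qquad \chi=\phi\ \text{ near }C,\qquad \int|\partial^2\chi|^2\rho\,dq\le c\,\varepsilon,
$$
with $c$ independent of $\varepsilon$.

Take $m$ as in (13) for the set $C\cap\overline B_1$, with support in $B_2$. On $B_1$, put
$$
r_a(q)=\big(|q-a|^2+\rho(q)^2\big)^{1/2},\qquad V=\int r_a^{-k}\,dm(a),\qquad P=\int r_a^{-k-2}\,dm(a).
$$
The function $V$ is smooth outside $C$ and lower semicontinuous everywhere, and $V\ge1$ on $C\cap B_1$.

Since $|\partial(r_a^2)|\le c\,r_a$ and $|\partial^2(r_a^2)|\le c$, we have $|\partial V|\le c\int r_a^{-k-1}dm$ and $|\partial^2V|\le cP$. The Cauchy–Schwarz inequality gives $|\partial V|^2\le c\,VP$. As $r_a$ is bounded, we conclude that
$$
V+|\partial V|+|\partial^2V|+\frac{|\partial V|^2}{V}\le cP\qquad\text{on }B_1\setminus C .
$$

Let $T:[0,\infty]\to[0,1]$ be smooth, with $T=0$ on $[0,\frac14]$ and $T=1$ on $[\frac12,\infty]$. Set $\chi=\phi\,T(V)$. By lower semicontinuity $\chi=\phi$ near $C$, so $\chi$ is smooth. The last display gives $|\partial^2\chi|\le cP$.

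Finally, $\rho\le(r_ar_b)^{1/2}$ and $r_a\ge|q-a|$. Hence, by (12),
$$
\int_{B_1}P^2\rho\,dq\le\iint\int_{B_1}(r_ar_b)^{\frac32-2n}\,dq\,dm(a)\,dm(b)\le c\,I_k(m)\le c\,\varepsilon .\qquad∎
$$

**Proposition 12.** *Assume (H). If $C$ has zero $k$-capacity, then $\Delta$ is essentially self-adjoint.*

*Proof.* We combine a Kato-type convexity argument with the usual cut-off at infinity (see [20]). Let $u\in L^2(\mu)$ solve $\Delta u=u$ on $S^\circ$. For $n\ge2$ the distribution $W$ is bracket generating [7, Section 2]. So $u$ is smooth on $S^\circ$ by Hörmander's theorem.

The function $F(t)=|t|-\log(1+|t|)$ is of class $\mathcal C^2$, and
$$
0\le F(t)\le|t|,\qquad F'(t)=\frac t{1+|t|},\qquad F'(t)^2=t^2F''(t).
$$
Fix $\eta\in\mathcal C_0^\infty(S)$. Apply Lemma 11 with $K=\operatorname{supp}\eta$, and put $\zeta_j=1-\chi_j$. Then $\eta^2\zeta_j$ and $\eta^2\nabla\zeta_j$ have compact support in $S^\circ$. Integrating $\eta^2\zeta_j\,\Delta F(u)$ by parts gives
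$$
\int\eta^2\zeta_j\big(uF'(u)+F''(u)|\nabla u|^2\big)d\mu
=-2\int\zeta_j\,\eta\,F'(u)\,g(\nabla u,\nabla\eta)\,d\mu+\int F(u)\operatorname{div}_\mu(\eta^2\nabla\zeta_j)\,d\mu .
$$
We have $2|\eta F'(u)\,g(\nabla u,\nabla\eta)|\le\eta^2F''(u)|\nabla u|^2+u^2|\nabla\eta|^2$. Therefore
$$
\int\eta^2\zeta_j\,\frac{u^2}{1+|u|}\,d\mu\le\int u^2|\nabla\eta|^2\,d\mu+c_\eta\|u\|\big(\|\nabla\chi_j\|+\|\Delta\chi_j\|\big).
$$
Letting $j\to\infty$, we obtain
$$
\int\eta^2\,\frac{u^2}{1+|u|}\,d\mu\le\int u^2|\nabla\eta|^2\,d\mu .
$$
Now take $\eta=\theta(\delta/R)$, where $\theta\in\mathcal C_0^\infty(\mathbb R)$ equals $1$ on $[0,1]$. The right-hand side is $O(R^{-2})$ as $R\to\infty$. Hence $u=0$. ∎

### 5.2 Characteristic sets of positive capacity

For the converse we need a bound on the Green function that holds up to $C$. Fix an adapted chart, and put $Q=2n+1$ and $\sigma=2Q/(Q-2)$. The following result is proved in Appendix A.

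**Proposition 13.** *Every $f\in\mathcal C_0^\infty(B_1\setminus C)$ satisfies*
$$
\|f/\rho\|+\|f\|_{L^\sigma(\mu)}\le c\,\|\nabla f\|. \tag{14}
$$

Let $A$ be the Friedrichs extension of $-\Delta$ on $\mathcal C_0^\infty(B_1\setminus C)$, acting in $L^2(B_1\setminus C,\mu)$. It is the generator of a Dirichlet form, and it is invertible by (14).

**Lemma 14.** *For every $\varphi\in\operatorname{Dom}(A)$ and almost every $q\in B_1$,*
$$
|\varphi(q)|\le c\int_{B_1}|q-q'|^{1-2n}\,|A\varphi(q')|\,\rho(q')\,dq'. \tag{15}
$$

*Proof.* For a Dirichlet form, the Sobolev inequality in (14) implies $\|e^{-tA}\|_{L^1\to L^\infty}\le ct^{-Q/2}$ for all $t>0$ [9, Theorem 2.4.2]. The kernel $p_t$ of $e^{-tA}$ is smooth outside $C$, by hypoellipticity.

By (1), we can choose a multiple $d$ of the Euclidean distance such that $|\nabla\psi|\le1$ whenever $\psi$ is $1$-Lipschitz for $d$. Let $U_1,U_2$ be open sets, and put $\psi=\tau\,d(\cdot,U_1)$ with $\tau\geq0$. Multiplication by $e^{2\psi}$ preserves the form domain. Hence $f_t=e^{-tA}f$ satisfies
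$$
\frac d{dt}\|e^\psi f_t\|^2=-2\int g\big(\nabla f_t,\nabla(e^{2\psi}f_t)\big)\,d\mu\le2\tau^2\|e^\psi f_t\|^2 .
$$
Optimizing in $\tau$ gives the Davies–Gaffney estimate
$$
|\langle e^{-tA}f_1,f_2\rangle|\le e^{-d(U_1,U_2)^2/4t}\,\|f_1\|\,\|f_2\|,\qquad f_i\in L^2(U_i,\mu).
$$
By the theorem of Coulhon and Sikora [8, Section 4], this estimate and the $L^1\to L^\infty$ bound imply, on any metric measure space, that
$$
|p_t(q,q')|\le c\,t^{-Q/2}\Big(1+\frac{d(q,q')^2}{4t}\Big)^{Q/2}e^{-d(q,q')^2/4t}.
$$
Integration over $t>0$ bounds the kernel of $A^{-1}$ by $c|q-q'|^{2-Q}$. This is (15). ∎

**Proposition 15.** *If $C$ does not have zero $k$-capacity, then $\Delta$ has infinite deficiency indices.*

*Proof.* By restriction, we find an adapted chart and a non-zero finite measure $m$, with compact support in $C\cap B_1$, such that $I_k(m)<\infty$. This measure has no atoms, so its support is infinite. By (3), we have $\mathcal C_0^\infty(B_1)\subset\operatorname{Dom}(\Delta^*)$. It therefore suffices to show that every $\phi\in\mathcal C_0^\infty(B_1)\cap\operatorname{Dom}(\overline\Delta)$ vanishes on $\operatorname{supp}m$.

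Let $\xi_j\in\mathcal C_0^\infty(S^\circ)$ converge to $\phi$ in the graph norm. Choose $\eta,\tilde\eta\in\mathcal C_0^\infty(B_1)$, with $\eta=1$ on $\operatorname{supp}\phi$ and $\tilde\eta=1$ on $\operatorname{supp}\eta$. For $\xi\in\mathcal C_0^\infty(S^\circ)$, the estimates (1) and (14) give
$$
\|\xi\,\Delta\eta\|\le c\,\|\tilde\eta\,\xi/\rho\|\le c\big(\|\xi\|+\|\nabla\xi\|\big).
$$
Also $\|\nabla\xi\|^2\le\|\xi\|\,\|\Delta\xi\|$. Thus multiplication by $\eta$ is continuous for the graph norm. Replacing $\xi_j$ with $\eta\xi_j$, we may assume that $\xi_j\in\mathcal C_0^\infty(B_1\setminus C)$.

It follows that $\varphi_j=\phi-\xi_j$ belongs to $\operatorname{Dom}(A)$, and that $A\varphi_j=-\Delta\varphi_j\to0$ in $L^2(\mu)$. By (1), each function $\rho\,\Delta\varphi_j$ is bounded. Both sides of (15) are then continuous for $\varphi=\varphi_j$, so (15) holds at every point of $B_1$. Since $\varphi_j=\phi$ on $C$, integration against $m$ gives
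$$
\int|\phi|\,dm\le c\,\|\Delta\varphi_j\|\left(\int_{B_1}\Big(\int|q-a|^{1-2n}dm(a)\Big)^2\rho(q)\,dq\right)^{1/2}.
$$
For $a,b\in C$ we have $\rho(q)\le c|q-a|^{1/2}|q-b|^{1/2}$, because $\rho$ is Lipschitz. By (12), the last factor is at most $c\,I_k(m)^{1/2}$. Letting $j\to\infty$ gives $\int|\phi|\,dm=0$. ∎

For $n=2$ we have $k=1$, so Propositions 12 and 15 give the second item of Theorem 4. For $n\ge3$ we have $k\ge n$. By Lemma 5, the set $C$ then has locally finite $\mathcal H^k$ measure, hence zero $k$-capacity, and Proposition 12 applies. This completes the proof of Theorem 4.

## Appendix A. Hardy and Sobolev inequalities near the characteristic set

We prove Proposition 13. Sobolev inequalities on hypersurfaces of Carnot groups, with curvature terms, were studied by other methods in [18]. Our argument rests on the fact that $W$, viewed at the scale $\rho$, ranges over a compact family of bracket generating distributions.

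Work in an adapted chart, with $n\ge2$. Let $r_0=\sup_{B_3}\rho$, and fix $\kappa>0$ such that $\kappa r_0\le\frac12$ and $\kappa\operatorname{Lip}(\rho)\le\frac12$. For $q\in B_2\setminus C$ and $\varepsilon\in(0,\kappa)$, denote by $[f]_q$ the Lebesgue mean of $f$ over the ball $B(q,\varepsilon\rho(q))$. Denote by $[f]^*_q$ its mean over $B(q,\kappa\rho(q))$. On both balls, $\rho$ lies between $\rho(q)/2$ and $3\rho(q)/2$.

**Lemma 16.** *There are $\varepsilon\in(0,\kappa)$ and $c>0$ such that, for all $q\in B_2\setminus C$ and all smooth $f$,*
$$
\big[\,|f-[f]_q|^\sigma\big]_q^{2/\sigma}\le c\,\rho(q)^2\,\big[|\nabla f|^2\big]_q^* . \tag{16}
$$

*Proof.* Write $\alpha=\sum_i\alpha_i\,dq_i$. The vectors $(\alpha_i(q))_i/\rho(q)$ lie in a compact set $\mathcal V\subset\mathbb R^{2n}\setminus\{0\}$. For $\pi=(q,r,v)$ in the compact set $\Pi=\overline B_2\times[0,r_0]\times\mathcal V$, define a one-form on $B_\kappa$ by
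$$
\beta_\pi=\sum_i\Big(v_i+\int_0^1\partial\alpha_i(q+trz)\cdot z\,dt\Big)dz_i .
$$
This family is smooth in $(\pi,z)$, also at $r=0$, and $\beta_\pi$ does not vanish at $z=0$. The coefficients of $d\beta_\pi$ at $z$ are those of $d\alpha$ at $q+rz$. So $d\beta_\pi$ is non-degenerate. Define $Y_\pi$ by $\iota_{Y_\pi}d\beta_\pi=\beta_\pi$.

Fix $\pi_0\in\Pi$ and a hyperplane $\Sigma\ni0$ transverse to $Y_{\pi_0}(0)$. For $\pi$ near $\pi_0$, the map $(t,z)\mapsto e^{tY_\pi}(z)$ is a local diffeomorphism of $\mathbb R\times\Sigma$ into $B_\kappa$ near the origin. It pulls $\beta_\pi$ back to $e^t\beta_\pi|_\Sigma$. The form $\beta_\pi|_\Sigma$ is contact near $0$, because
$$
n\,\beta_\pi\wedge(d\beta_\pi)^{n-1}=\iota_{Y_\pi}(d\beta_\pi)^n .
$$
Apply Darboux's theorem to $\beta_\pi|_\Sigma$. Its proof by Moser's method [10, Section 2.5] gives charts that depend smoothly on $\pi$.

We obtain a small metric ball $\mathcal B$ about the identity of the Carnot group $\mathbb R\times\mathbb H^{n-1}$, and embeddings $\Psi_\pi:\mathcal B\to B_\kappa$ that fix the origin and map the horizontal distribution to $\ker\beta_\pi$. For $\pi$ in a neighbourhood of $\pi_0$, the differentials of $\Psi_\pi$ and their inverses are uniformly bounded, and the images contain a fixed ball $B_\varepsilon$.

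The group $\mathbb R\times\mathbb H^{n-1}$ has homogeneous dimension $2n+1=Q$. Its horizontal gradient $\nabla_H$ satisfies the Sobolev–Poincaré inequality
$$
\inf_{a\in\mathbb R}\|f-a\|_{L^\sigma(\mathcal B)}\le c\,\|\nabla_Hf\|_{L^2(\mathcal B)},
$$
see [15] and [11, Sections 9 and 11]. Transporting it by $\Psi_\pi$ gives
$$
\inf_{a\in\mathbb R}\|f-a\|_{L^\sigma(B_\varepsilon)}\le c\,\big\|df|_{\ker\beta_\pi}\big\|_{L^2(B_\kappa)} .
$$
By compactness of $\Pi$, we can choose $\varepsilon$ and $c$ independently of $\pi$. Replacing $a$ with the mean of $f$ on $B_\varepsilon$ at most doubles $c$.

Finally, take $r=\rho(q)$ and $v=(\alpha_i(q))_i/r$. Then $r^2\beta_\pi$ is the pull-back of $\alpha$ by $z\mapsto q+rz$, and rescaling gives (16). ∎

*Proof of Proposition 13.* Let $q'\in B_1\setminus C$ and $t\in\{\varepsilon,\kappa\}$. The set of $q$ with $|q-q'|<t\rho(q)$ contains $B(q',t\rho(q')/2)$ and is contained in $B(q',2t\rho(q'))$. By Tonelli's theorem, for $F\ge0$ supported in $B_1$ and $j=\pm1$,
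$$
\int_{B_2}[F]_q\,\rho^j\,dq\asymp\int_{B_2}[F]^*_q\,\rho^j\,dq\asymp\int F\rho^j\,dq. \tag{17}
$$
Let $f\in\mathcal C_0^\infty(B_1\setminus C)$, and put $\mathcal E=\|\nabla f\|^2$.

*The Hardy inequality.* Choose $\theta\in\mathcal C_0^\infty(B_1)$ with integral $1$, and regularize $f$ at the scale $\rho$:
$$
f^\sharp(q)=\int f\big(q+\varepsilon\rho(q)z\big)\,\theta(z)\,dz .
$$
Then $f^\sharp\in\mathcal C_0^\infty(B_2\setminus C)$. The kernel of $f\mapsto f^\sharp$ is supported in $B(q,\varepsilon\rho(q))$, is $O(\rho^{-2n})$, and has integral $1$. Its derivative in $q$ is $O(\rho^{-2n-1})$ and has integral $0$. By (16),
$$
|f^\sharp(q)-[f]_q|^2+\rho^2|\partial f^\sharp(q)|^2\le c\,\big[|f-[f]_q|^2\big]_q\le c\,\rho^2\big[|\nabla f|^2\big]^*_q . \tag{18}
$$
Combining (2), (18) and (17), we get
$$
\int(f^\sharp)^2\rho^{-1}dq\le c\int|\partial f^\sharp|^2\rho\,dq\le c\,\mathcal E .
$$
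Inequality (18) also gives $[f^2]_q\le c\,f^\sharp(q)^2+c\,\rho^2[|\nabla f|^2]_q^*$. Divide by $\rho$, integrate, and use (17). The result is $\int f^2\rho^{-1}dq\le c\,\mathcal E$, that is, $\|f/\rho\|^2\le c\,\mathcal E$.

*The Sobolev inequality.* Put $\Theta(q)=[f^2]_q+\rho(q)^2[|\nabla f|^2]^*_q$. The Hardy inequality and (17) give
$$
\Theta\le c\,\rho^{2-Q}\,\mathcal E,\qquad\int_{B_2}\Theta\,\rho^{-1}dq\le c\,\mathcal E .
$$
Since $\sigma/2=1+2/(Q-2)$, it follows from (16) that
$$
\big[|f|^\sigma\big]_q\le c\,\Theta^{\sigma/2}\le c\,\mathcal E^{2/(Q-2)}\,\rho^{-2}\,\Theta .
$$
Multiply by $\rho$, integrate, and use (17) once more. This gives $\int|f|^\sigma d\mu\le c\,\mathcal E^{\sigma/2}$. ∎
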